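\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A short proof of the classification of complete intersection quiver settings with one dimensional vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jo\'o determined the quivers whose quotient variety for the dimension vector $(1,\dots,1)$ is a complete intersection, both by reduction steps and by two forbidden descendants. We give a short, self-contained proof of both descriptions. The algebraic part comes down to one hypersurface equation, and no generating set of the ideal of relations has to be found. The combinatorial part rests on the following observation: if the two descendants are absent and every cut is crossed by at least two arrows each way, then deleting a strongly connected set of vertices leaves a disjoint union of strongly connected quivers.
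\end{abstract}

\section{Introduction}

The semisimple representations of a quiver with a given dimension vector are classified by an affine quotient variety. Le Bruyn and Procesi \cite{LP} found generators for its coordinate ring and described its local structure in terms of other quivers. Building on this, Bocklandt decided when the quotient is smooth \cite{B1} and, for symmetric quivers without loops, when it is a complete intersection \cite{B2}. If all vertices have dimension one, the quotient is a toric variety. Normal affine toric complete intersections were classified in terms of polytopes by Nakajima \cite{N}, and their equations were given by Dais and Henk \cite{DH}. For toric quiver varieties in general see \cite{DJ}.

Jo\'o \cite{J} showed how to recognize the complete intersections in the toric case from the quiver itself. They can be reduced to a single vertex by Bocklandt's steps and one new step, RIV, which glues a cycle of length two. They are also characterized by not having either of two small quivers, G1 and G2, as a descendant. His proof, the only earlier one known to us, has two long parts. To justify RIV, he determines a minimal generating set of the ideal of relations of an arbitrary quiver, and counts generators before and after the gluing \cite[Section 5, Lemma 6.1, Theorem 6.2]{J}. To find a cycle of length two, he proves two statements by simultaneous induction, with a case analysis of how the quiver can be attached to a shortest cycle \cite[Lemmas 6.4 and 6.5]{J}. (Numbers and comparisons refer to the arXiv version.)

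We replace both parts. In Section 4 we show that, in the main case of RIV, the rings before and after the gluing are hypersurfaces over the same ring, that of the quiver with the two arrows \emph{deleted}. In Section 5 we deduce the existence of a cycle of length two from the observation in the abstract, by an extremal choice. Jo\'o's two main results follow as Theorems \ref{thm:reduction} and \ref{thm:forbidden}. No result of \cite{J} is assumed, and neither is Nakajima's classification or the slice theorem. We quote only textbook properties of complete intersection rings.

Several ingredients are not ours. The step RIV, the notion of descendant and Lemma \ref{lem:paths} are Jo\'o's, and our proof of that lemma is a shortened form of his. He also works with one exceptional vertex, as we do in Lemma \ref{lem:rooted}. Section 3 gives direct proofs of facts that go back to \cite{LP,B1,B2}. The equation in Section 4 has the shape familiar from \cite{N,DH}. The maximal set in Lemma \ref{lem:rooted} is chosen as in the usual argument for non-separating cycles in undirected graphs, see for example \cite{TT}.

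We work over an algebraically closed field $K$ of any characteristic.

\section{Preliminaries}

A \emph{quiver} $Q$ is a finite directed graph with vertex set $V$ and arrow set $A$, possibly with loops and parallel arrows. Paths and cycles are directed and do not repeat vertices. They are sequences of arrows, so parallel arrows give different paths. The segment from $u$ to $v$ of a path or cycle $P$ is denoted by $P[u,v]$; it has length zero if $u=v$. A nonempty set $X\subseteq V$ is \emph{strongly connected} if the subquiver it induces is. We write $Q-X$ for the subquiver induced by $V\setminus X$. Two distinct vertices form a \emph{connected pair} if they lie on a cycle of length two.

The dimension vector is always $(1,\dots,1)$. The torus $(K^{*})^{V}$ then acts by base change on the polynomial ring $K[x_a:a\in A]$, and the coordinate ring of the quotient variety is the ring of invariants $R(Q)$. A monomial $x^f$, $f\in\mathbb N^A$, is invariant exactly when $f$ is a \emph{circulation}, that is, when inflow equals outflow at each vertex. These monomials form a basis of $R(Q)$. We identify paths and cycles with their characteristic vectors. Every circulation is a sum of cycles, so the monomials $x^c$ of the cycles $c$ generate $R(Q)$.

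By a \emph{graded algebra} we mean a finitely generated commutative $\mathbb N$-graded algebra whose degree zero part is $K$. It is a \emph{complete intersection} (C.I.) if the ideal of relations among a set of homogeneous generators is generated by a regular sequence. Every minimal homogeneous generating set of that ideal is then a regular sequence, in any order. We call $Q$ a C.I.\ if $R(Q)$ is one.

We recall the standard facts from \cite[Section 2.3]{BH}. A graded algebra is a C.I.\ if and only if its local ring at the homogeneous maximal ideal is, and then all its local rings are. In particular the property depends neither on the generators nor on the grading. A noetherian local ring is a C.I.\ if and only if its quotient by a nonzerodivisor in the maximal ideal is. We use these facts in the following form.

\begin{lem}\label{lem:standard}
Let $B$ and $B'$ be graded algebras, and let $g\in B$ be a nonzerodivisor.
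\begin{enumerate}
\item[(i)] A polynomial ring over $B$ is a C.I.\ if and only if $B$ is. If $B$ and $B'$ are C.I., so is $B\otimes_K B'$.
\item[(ii)] If $g$ is homogeneous of positive degree, then $B/(g)$ is a C.I.\ if and only if $B$ is.
\item[(iii)] If $B$ is a C.I.\ and $B'\cong B/(g)$ as ungraded algebras, then $B'$ is a C.I.
\end{enumerate}
\end{lem}

\begin{defn}
A \emph{descendant} of $Q$ is a quiver obtained from it by a sequence of the following operations.
\begin{itemize}
\item RI: at a vertex without loops that has in-degree one (or out-degree one), contract the only incoming (or outgoing) arrow.
\item RII: delete loops.
\item Pass to a subquiver.
\item \emph{Glue} a strongly connected set $X$: identify its vertices and discard the arrows with both ends in $X$.
\end{itemize}
\end{defn}

This is the definition of \cite{J} for our dimension vector. Bocklandt's step RIII needs a vertex of dimension at least two, and his RI at a vertex of in- or out-degree zero just passes to a subquiver. The local quivers used in \cite{J} differ from the results of gluing only by loops. These play no role, since they can be deleted and never turn into other arrows. In the language of graph theory, RI is butterfly contraction, and descendants are the directed minors of \cite{KZ} with parallel arrows retained.

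\section{Invariant rings of descendants}

\begin{lem}\label{lem:RI}
If $Q'$ is obtained from $Q$ by RI or RII, then $Q'$ is a C.I.\ if and only if $Q$ is.
\end{lem}

\begin{proof}
The value of a circulation on the only arrow entering a vertex is the sum of its values on the arrows leaving that vertex, and dually. So RI induces an isomorphism of the monoids of circulations. A loop contributes a free variable to $R(Q)$.
\end{proof}

For a cycle $c$, let $Q/c$ be obtained by identifying the vertices of $c$ and deleting the arrows of $c$. Up to loops, this is the result of gluing the vertices of $c$.

\begin{lem}\label{lem:glue}
$R(Q/c)\cong R(Q)/(x^c-1)$.
\end{lem}

\begin{proof}
A circulation on $Q$ restricts to one on $Q/c$. If we want to extend a circulation from $Q/c$ to $Q$, then conservation at the vertices of $c$ prescribes the differences of the values on consecutive arrows of $c$. These differences add up to zero, by conservation at the new vertex. So the nonnegative extensions are $f+kc$, $k\in\mathbb N$, for a unique $f$. Hence setting $x_a=1$ for all arrows $a$ of $c$ maps $R(Q)$ onto $R(Q/c)$, with kernel $(x^c-1)$.
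\end{proof}

\begin{prop}\label{prop:desc}
Every descendant of a C.I.\ quiver is a C.I.
\end{prop}

\begin{proof}
A strongly connected set can be glued one cycle at a time. So Lemmas \ref{lem:RI}, \ref{lem:glue} and \ref{lem:standard}(iii) leave only the case of a subquiver $Q'$ of a C.I.\ quiver $Q$.

Let $S$ be the polynomial ring with one variable of multidegree $c\in\mathbb N^A$ for each cycle $c$ of $Q$, and let $I$ be the kernel of $S\to R(Q)$. Define $S'$ and $I'$ in the same way for $Q'$. Then $S'$ is the part of $S$ in the multidegrees supported on $Q'$, and $I'=I\cap S'$. Take a minimal multihomogeneous generating set of $I$. Comparing multidegrees shows that its members in $S'$ generate $I'$. They form a regular sequence in $S$, and hence in $S'$, because $S$ is a polynomial ring over $S'$.
\end{proof}

\section{Gluing a connected pair}

The step RIV glues a connected pair $u,v$ that satisfies one of the following conditions.
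\begin{enumerate}
\item[(a)] There are exactly two paths from $u$ to $v$, and exactly two from $v$ to $u$.
\item[(b)] In one of the two directions there is only one path.
\end{enumerate}

\begin{thm}\label{thm:RIV}
If $Q'$ is obtained from $Q$ by RIV, then $Q'$ is a C.I.\ if and only if $Q$ is.
\end{thm}

\begin{proof}
Let $c$ be a cycle formed by arrows $a\colon u\to v$ and $b\colon v\to u$, and put $h=x_ax_b$. By Lemma \ref{lem:RI} we may take $Q'=Q/c$, so that $R(Q')\cong R(Q)/(h-1)$.

In case (b), say $a$ is the only path from $u$ to $v$. Then $c$ is the only cycle containing $b$. Hence $R(Q)$ is the polynomial ring $B[h]$, where $B$ is the invariant ring of the quiver with $b$ deleted. So $R(Q')\cong B$, and Lemma \ref{lem:standard}(i) applies.

In case (a), let $P\ne a$ be the second path from $u$ to $v$, and let $W\ne b$ be the second path from $v$ to $u$. Let $B$ be the invariant ring of the quiver with $a$ and $b$ deleted. It contains $m=x^Px^W$. Exactly three cycles contain $a$ or $b$. Their monomials are $h$, $p=x_ax^W$ and $q=x_bx^P$, and they satisfy $pq=hm$. Regarding $h,p,q$ as variables, we get a surjection
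\[
B[h,p,q]/(pq-hm)\longrightarrow R(Q).
\]
The left side is spanned over $B$ by the monomials $h^kp^iq^j$ with $ij=0$. Their images have pairwise different degrees $(k+i,k+j)$ in $(x_a,x_b)$, so they are linearly independent over $B$. Thus the map is an isomorphism, and
\[
R(Q')\cong B[p,q]/(pq-m).
\]
Each of the two equations is homogeneous when degrees count the arrows of the respective quiver. By Lemma \ref{lem:standard}(i) and (ii), each of $R(Q)$ and $R(Q')$ is a C.I.\ if and only if $B$ is.
\end{proof}

\section{Complete intersections and forbidden descendants}

Let G1 be the quiver on two vertices with three arrows in one direction and two in the other. Let G2 be the cycle of length three with each arrow doubled. Call a quiver \emph{admissible} if neither is a descendant of it. Admissibility is preserved by taking descendants and by reversing all arrows.

\begin{lem}\label{lem:necessary}
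Every C.I.\ quiver is admissible.
\end{lem}

\begin{proof}
The rings of G1 and G2 are the Segre rings of $\mathbb P^2\times\mathbb P^1$ and $\mathbb P^1\times\mathbb P^1\times\mathbb P^1$. Both have dimension $4$. They have $6$ and $8$ generators, so the codimensions are $2$ and $4$. There are no linear relations, and the spaces of quadratic relations have dimensions $21-18=3$ and $36-27=9$. So neither ring is a C.I., and Proposition \ref{prop:desc} applies.
\end{proof}

We will recognize G2 as follows. Write $u\Rightarrow v$ for two different, internally disjoint paths from $u$ to $v$, and $u\leadsto v$ for a single path, possibly of length zero. Consider a closed chain of such pieces, disjoint apart from the indicated ends, in which exactly three pieces are of type $\Rightarrow$. Then RI turns it into G2: first remove the inner vertices of all the paths, and then contract what is left of the pieces $\leadsto$.

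\begin{lem}\label{lem:paths}
In an admissible quiver, RIV applies to every connected pair.
\end{lem}

\begin{proof}
Take a counterexample with the fewest vertices, with arrows $a\colon u\to v$ and $b\colon v\to u$. After exchanging $u$ and $v$ if necessary, there are two paths from $u$ to $v$ and a path $W$ from $v$ to $u$, all avoiding $a$ and $b$. Let $P$ be one of the first two. Follow the other from the vertex $w_1$ where it first departs from $P$ to the next vertex $w_2$ that it shares with $P$. Adding this segment to $P$ gives a subquiver
\[
T:\qquad u\leadsto w_1\Rightarrow w_2\leadsto v .
\]
Among the vertices of $W$ that lie in $T$, let $z$ be the first after $v$, and let $z'$ be the last before $u$.

Suppose $z$ is not on $P[u,w_1]$. Then $W[v,z]$ and a path in $T$ from $z$ to $v$ form a cycle $C$ disjoint from $P[u,w_1]$. Glue $C$. The two paths from $u$ to $v$ in $T$, stopped when they reach $C$, still differ in the arrow leaving $w_1$. The part of $W$ after its last vertex on $C$ still leads back to $u$. Together with $a$ and $b$, this gives a smaller counterexample. So $z$ is on $P[u,w_1]$. Reversing all arrows shows in the same way that $z'$ is on $P[w_2,v]$.

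If $W$ meets $T$ only at its ends, then RI turns the union of $T$, $W$, $a$ and $b$ into G1. Otherwise $z$ and $z'$ are inner vertices of $W$. In that case glue $u$ and $v$ to a vertex $r$. Then $T$, $W[v,z]$ and $W[z',u]$ form the closed chain
\[
r\Rightarrow z\leadsto w_1\Rightarrow w_2\leadsto z'\Rightarrow r,
\]
which gives G2. Both cases contradict admissibility.
\end{proof}

It remains to find a connected pair. Call a quiver \emph{2-arrow-connected} if at least two arrows leave every nonempty proper set of vertices. Passing to the complement, at least two arrows also enter every such set. The next lemma is the key observation.

\begin{lem}\label{lem:key}
Let $Q$ be admissible and 2-arrow-connected, and let $X\subseteq V$ be strongly connected. Then every arrow of $Q-X$ lies on a cycle of $Q-X$. Equivalently, every connected component of $Q-X$ is strongly connected.
\end{lem}

\begin{proof}
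Glue $X$ to a vertex $r$, and glue each strongly connected component of $Q-X$. In the resulting quiver $\bar Q$, every vertex other than $r$ has in- and out-degree at least two, and $\bar Q-\{r\}$ is acyclic. We must show that $\bar Q-\{r\}$ has no arrows.

Otherwise a longest path $P$ in it runs from a source $s$ to a sink $t\ne s$. So $\bar Q$ has two arrows from $r$ to $s$ and two from $t$ to $r$. Leave $s$ by an arrow not in $P$, and follow arrows until $P$ or $r$ is reached. By acyclicity this traces a path $E$ that does not return to $s$. Keep only $P$, $E$ and the four arrows above. If $E$ ends at $r$, then RI at all vertices other than $r$ and $s$ gives G1. If $E$ ends at a vertex $w$ of $P$, we have the closed chain $r\Rightarrow s\Rightarrow w\leadsto t\Rightarrow r$, which gives G2.
\end{proof}

\begin{lem}\label{lem:rooted}
Let $Q$ be admissible, 2-arrow-connected and without loops, and let $r\in V$. If $Q-\{r\}$ has an arrow, then it has a connected pair.
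\end{lem}

\begin{proof}
Choose a strongly connected set $X$ containing $r$ that is maximal subject to $Q-X$ having an arrow. By Lemma \ref{lem:key}, $Q-X$ contains a cycle $D$. By the same lemma, the connected component of $Q-V(D)$ containing $X$ is strongly connected, so by maximality its vertex set is $X$. Thus every arrow entering or leaving $X$ has its other end on $D$.

Call a vertex of $D$ an \emph{entrance} if it receives an arrow from $X$, and an \emph{exit} if it sends an arrow to $X$. Both kinds exist. Choose an entrance $s$ and an exit $t$ with $D[s,t]$ as short as possible. Adding the vertices of $D[s,t]$ to $X$ gives a larger strongly connected set, whose complement therefore spans no arrow. Hence at most one vertex of $D$ lies outside $D[s,t]$. If $s=t$, then $D$ has length two and we are done.

Suppose $s\ne t$. By Lemma \ref{lem:key} for the set $\{s\}$, an arrow from $t$ to $X$ lies on a cycle avoiding $s$. This cycle has to leave $X$, so there is an entrance $s'\ne s$. Dually, there is an exit $t'\ne t$. Since $D[s,t]$ is shortest, neither $s'$ nor $t'$ lies on it. Hence $s'=t'$. But then $D[s',t']$ has length zero, contrary to the choice of $s$ and $t$.
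\end{proof}

\begin{lem}\label{lem:pair}
Let $Q$ be admissible, strongly connected and without loops, with all in- and out-degrees at least two. Then $Q$ has a connected pair.
\end{lem}

\begin{proof}
Let $Y$ be minimal among the nonempty sets of vertices that are left by at most one arrow or entered by at most one arrow. (The set $V$ is one of them.) Reversing all arrows if necessary, assume that at most one arrow leaves $Y$. If $Y\ne V$ there is exactly one, and we let $r$ be its tail. If $Y=V$, let $r$ be any vertex.

Every vertex outside $Y$ can be reached from $r$ without returning to $Y$. So there is a tree on $\{r\}\cup(V\setminus Y)$ directed away from $r$. Delete the arrows that end outside $Y$ and are not in this tree. The vertices outside $Y$ now have in-degree one, so RI contracts the tree to $r$. After deleting loops we have a descendant $Q'$ with vertex set $Y$.

A nonempty subset of $Y\setminus\{r\}$ has as many entering and as many leaving arrows in $Q'$ as in $Q$. By the minimality of $Y$ it has at least two of each. Every nonempty proper subset of $Y$ is such a set or the complement of one, so $Q'$ is 2-arrow-connected.

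If $Q'-\{r\}$ has an arrow, then it has a connected pair by Lemma \ref{lem:rooted}, and it is a subquiver of $Q$. Otherwise every arrow of $Q$ starting in $Y\setminus\{r\}$ ends at $r$. Since $r$ has out-degree at least two in $Q$, it sends an arrow to some $w\in Y\setminus\{r\}$. Then $r,w$ is a connected pair.
\end{proof}

We can now prove Jo\'o's two main results \cite[Theorems 6.6 and 6.7]{J}. In \cite{J} the first is stated for prime quivers, that is, those that are not a nontrivial connected sum. This hypothesis is not needed.

\begin{thm}\label{thm:reduction}
Let $Q$ be a strongly connected quiver that is a C.I., or merely admissible. Unless $Q$ is a single vertex without loops, one of the steps RI, RII and RIV applies to it.
\end{thm}

\begin{proof}
By Lemma \ref{lem:necessary}, $Q$ is admissible in either case. Suppose that neither RI nor RII applies and that $Q$ has at least two vertices. Then $Q$ has no loops, and all in- and out-degrees are at least two. Lemma \ref{lem:pair} provides a connected pair, and RIV applies to it by Lemma \ref{lem:paths}.
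\end{proof}

\begin{thm}\label{thm:forbidden}
For a quiver $Q$ with dimension vector $(1,\dots,1)$ the following are equivalent.
\begin{enumerate}
\item[(i)] $Q$ is a C.I.
\item[(ii)] Neither G1 nor G2 is a descendant of $Q$.
\item[(iii)] The steps RI, RII and RIV reduce each strongly connected component of $Q$ to a single vertex without loops.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{lem:necessary} says that (i) implies (ii). Each of the three steps takes a strongly connected quiver to a strongly connected descendant and decreases $|V|+|A|$. So (ii) implies (iii), by repeated use of Theorem \ref{thm:reduction}.

Assume (iii). A single vertex without loops has invariant ring $K$, so each strongly connected component is a C.I.\ by Lemma \ref{lem:RI} and Theorem \ref{thm:RIV}. Every cycle lies in one component, so $R(Q)$ is the tensor product of the rings of the components. Now (i) follows from Lemma \ref{lem:standard}(i).
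\end{proof}

\end{document}
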